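# The Three-Body Limit Cycle: Product Form and Classification for Arbitrary Regulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three bosons at unitarity are renormalized by a three-body force that runs on a renormalization group (RG) limit cycle. For separable regulators this running is known to be a single Möbius transformation. Many calculations use local or other nonseparable regulators, for which the running can be multivalued. We prove that for every short-range three-body regulator, of any rank and sign, the renormalization relation is a product of Möbius transformations, with one factor for each complex RG fixed point. The result holds for the Skorniakov–Ter-Martirosian equation and for Hamiltonians with separable or nonseparable pair potentials. For nonnegative regulators we also prove the converse and determine exactly which sets of fixed points occur. The product form yields the $\beta$-function, the number of branches and a sum rule over branches. It also shows that local Gaussian regulators have infinitely many branches.

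## I. Introduction

An RG trajectory need not end at a fixed point. Wilson observed that it may close on itself [1], so that the physics repeats under a discrete set of scale transformations. The standard example is Efimov's geometric tower of bound states for three resonant bosons [2]. Its interpretation as a limit cycle came from Short-Range Effective Field Theory (SREFT) [3], which is now used throughout atomic and nuclear few-body physics [4].

At leading order the theory is defined by

$$
\mathcal L=\psi^\dagger\Big(i\partial_0+\frac{\nabla^2}{2m}\Big)\psi-\frac{C_0}{2}(\psi^\dagger\psi)^2-\frac{D_0}{6}(\psi^\dagger\psi)^3 ,\tag{1}
$$

with both contact terms regularized at a momentum $\Lambda$. Unitarity fixes $C_0$. The dimensionless coupling $H=\Lambda^2D_0/6mC_0^2$ must then run so as to keep one three-body scale fixed. For a sharp cutoff [3,5],

$$
H=h_0\,\frac{\sin(s_0\ln(\Lambda/\Lambda_*)-\delta_0)}{\sin(s_0\ln(\Lambda/\Lambda_*)+\delta_0)},\qquad s_0\simeq1.00624 .\tag{2}
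$$

Chen, Wu, Lin, König, van Kolck and Zhang [6] extended Eq. (2) to all separable regulators, and their result has since been used in three- and four-body calculations [7]. Their argument requires the three-body force to have rank one. This excludes the local regulators used in coordinate-space and Monte Carlo calculations [8,9]. The $1/r^2$ model shows that such regulators can behave differently: a square well gives infinitely many branches [10,11], whereas a delta shell gives one [12]. To our knowledge, no counterpart of Eq. (2) has been published for nonseparable regulators in the three-body problem.

Here we remove the separability assumption. As in Ref. [6], the renormalization relation is defined by fixing the log-periodic phase of the zero-energy wave function. We prove three statements.

**(A) Product form.** For every short-range regulator, in the sense of Eq. (8) below, the renormalization relation is

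$$
\boxed{\;\Big(\frac{\Lambda}{\Lambda_0}\Big)^{2is_0}=\prod_{j=1}^{N}\frac{1-H/\tilde H_j}{1-H/\tilde H_j^{*}}\;}\qquad 0\le N\le\infty .\tag{3}
$$

Here $\Lambda_0$ is a fixed multiple of the three-body scale. The $\tilde H_j$ are nonreal pure numbers, listed with multiplicity. They include no complex-conjugate pair, have no finite accumulation point, and obey $\sum_j|\mathrm{Im}(1/\tilde H_j)|<\infty$. We call such a list *admissible*. If the three-body regulator is a nonnegative operator, as separable and Gaussian regulators are, Eq. (3) holds for all real $H$. Otherwise it holds except possibly at isolated couplings.

**(B) Classification.** Fix the two-body regulator. An admissible list belongs to some nonnegative short-range three-body regulator if and only if all $\mathrm{Im}\,\tilde H_j>0$ and

$$
\Phi(H)\equiv\sum_j\arg(1-H/\tilde H_j)=O(\ln H)\qquad(H\to+\infty).\tag{4}
$$

**(C) Finite lists.** Every finite admissible list, whatever the signs of $\mathrm{Im}\,\tilde H_j$, belongs to a regulator of rank $N$ with smooth, compactly supported form factors.

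Equation (2) is the case $N=1$, with $\tilde H_1=h_0e^{2i\delta_0}$ and $\Lambda_0=\Lambda_*e^{\delta_0/s_0}$.

Products of this kind have a history in scattering theory. Weinberg wrote phase shifts as sums over complex eigenvalues of the Lippmann–Schwinger kernel [13]. Azamov and Daniels expressed the spectral shift through complex couplings for relatively trace-class perturbations [14]. A single Möbius factor was found for the $S$ matrix of singular potentials [15]. Without a trace-class assumption, Livšic's theory allows an additional factor $e^{2i\tau H}$ even for perturbations of one sign [16]. We assume neither trace class nor a definite sign. Instead we use a spectral bound that reflects the logarithmic spacing of Efimov states. This bound excludes the additional factor, and for nonnegative regulators it is the only further constraint on the limit cycle.

Section II proves (A) for the Skorniakov–Ter-Martirosian (STM) equation [17], and Sec. III carries it over to Hamiltonians. Section IV proves (B) and (C). Consequences for the RG flow are collected in Sec. V, and Sec. VI summarizes.

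## II. STM Equation with Arbitrary Regulator

We set $m=\Lambda=1$ and write $k=e^{-t}$, $q=e^{-s}$. The letter $C$ denotes unspecified constants. At unitarity and zero energy, the symmetrized $s$-wave STM equation is [6]

$$
\int ds\,[B(t,s)-H\,W(t,s)]\,\psi(s)=\lambda\psi(t),\qquad\lambda=\frac{\sqrt3\pi}{8},\tag{5}
$$

where

$$
B=\frac{kq}{\sqrt{\chi_k\chi_q}}\int\frac{d\Omega_{\mathbf q}}{4\pi}\,\frac{g_2(|\mathbf k+\frac{\mathbf q}{2}|^2)\,g_2(|\mathbf q+\frac{\mathbf k}{2}|^2)}{k^2+q^2+\mathbf k\cdot\mathbf q},\qquad W=\frac{kq\,w(k,q)}{\sqrt{\chi_k\chi_q}} .\tag{6}
$$

Reference [6] takes $w=g_3(k^2)g_3(q^2)$. We allow a general real symmetric $w$.

For the two-body regulator we assume $|g_2(x)-1|\le Cx$ and $|g_2(x)|\le C/(1+x)$. The propagator correction $\chi_k$ is either set to 1 or given its exact value $\frac2\pi\int_0^\infty dp\,\kappa g_2^2(p^2)/(p^2+\kappa^2)$, with $\kappa=\sqrt3k/2$. In both cases $\chi_k=1+O(k)$ and $1/\chi_k\le C(1+k)$.

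Without regulators, $B$ reduces to $G(t-s)$, where

$$
G(t)=\frac12\ln\frac{\cosh t+\frac12}{\cosh t-\frac12},\qquad \hat G(s)=\int dt\,e^{ist}G(t)=\frac{\pi\sinh(\pi s/6)}{s\cosh(\pi s/2)} .\tag{7}
$$

The function $\hat G$ is even and has a negative derivative for $s>0$. It equals $\lambda$ at $s=\pm s_0$.

Let $G_+$ be the kernel $G(t-s)$ restricted to $t,s>0$. For $k,q<1$ we have $|B-G|\le CG\max(k,q)$, and otherwise $|B|\le CG/\max(k,q)$. Since $G(t)\le Ce^{-|t|}$, it follows that $|B-G_+|\le Ce^{-(|t|+|s|)/2}$.

Equation (5) is therefore an instance of the following problem. On a real separable Hilbert space $\mathcal K=L^2(0,\infty)\oplus\mathcal K'$, put $\rho=e^{-\epsilon t}\oplus1$ and consider

$$
(L-HW)\psi=0,\qquad L=\big[(G_+-\lambda)\oplus(-Q)\big]+\rho K_2\rho,\qquad W=\rho K_3\rho .\tag{8}
$$

Here $K_2$ and $K_3$ are compact and symmetric, and $Q$ is bounded and symmetric with $Q\ge\delta$ for some $0<\delta\le\lambda$. We call a regulator *short-range* if Eq. (8) holds for some $\epsilon>0$. It then holds for every smaller $\epsilon$.

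For the STM equation, $\mathcal K'=L^2(-\infty,0)$, $Q=\lambda$ and $\epsilon<1/2$. A sufficient condition on the three-body regulator is $|w|\le C(1+k)^{-2}(1+q)^{-2}$. The sharp cutoff has $K_2=0$. The rest of this section uses only Eq. (8).

*Existence of the phase.* Let $\mathcal Y=\rho\mathcal K$, with norm $\|\rho^{-1}\cdot\|$, and let $\mathcal Y'=\rho^{-1}\mathcal K$ be its dual. We seek solutions in $\mathcal Y'$, which admits functions that stay bounded as $t\to\infty$. For complex vectors, $(\cdot,\cdot)$ is bilinear and $\langle\cdot,\cdot\rangle$ is Hermitian.

Let $\mathcal D\subset\mathcal Y'$ consist of the vectors that equal a *tail* $a\cos s_0t+b\sin s_0t$ plus an element of $\mathcal Y$. For a pure tail,

$$
(G_+-\lambda)\psi(t)=-\int_{s<0}ds\,G(t-s)\psi(s)=O(e^{-t}).
$$

Hence $L$ maps $\mathcal D$ into $\mathcal Y$, and

$$
(\psi_1,L\psi_2)-(L\psi_1,\psi_2)=\omega\,(a_1b_2-b_1a_2),\qquad \omega=\int_0^\infty dt\,tG(t)\sin s_0t=-\tfrac12\hat G'(s_0)>0 .\tag{9}
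$$

Choose $\epsilon$ so small that $\pm s_0$ are the only zeros of $\hat G-\lambda$ in $|\mathrm{Im}\,s|\le\epsilon$. On the weighted space, $G_+-\lambda$ is a Wiener–Hopf operator with symbol $\hat G(s-i\epsilon)-\lambda$. The winding numbers along $\mathrm{Im}\,s=\mp\epsilon$ differ by 2 and are opposite, so this symbol winds once. By Krein's theorem [18], a Wiener–Hopf operator with integrable kernel and nonvanishing symbol is Fredholm, with index equal to minus the winding number. The remaining terms in Eq. (8) are invertible or compact. Thus $L-HW$ has index $-1$ on $\mathcal Y$, and index $+1$ as a map from $\mathcal D$ to $\mathcal Y$.

Let $\mathcal N_H$ be the space of solutions in $\mathcal Y$, which have no tail, and let $d$ be its dimension. By duality, the solutions in $\mathcal Y'$ form a space of dimension $d+1$. By Eq. (9), the range $(L-HW)\mathcal D$ is annihilated by $\mathcal N_H$, so there are at least $d+1$ independent solutions in $\mathcal D$. The two solution spaces therefore coincide, and the range is exactly the annihilator of $\mathcal N_H$.

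For each real $H$ there is consequently one solution, up to scale and up to $\mathcal N_H$, and it behaves as

$$
\psi\sim\cos(s_0t+\tilde\varphi).\tag{10}
$$

The renormalization condition is $\tilde\varphi=s_0\ln(\tilde\Lambda_*/\Lambda)$ modulo $\pi$, where $\tilde\Lambda_*$ is the physical three-body scale [6].

*Dependence on the coupling.* Let $\psi_0\sim\cos(s_0t+\varphi_1)$ be a solution at $H=0$, and put $\mathcal Y_0=L\mathcal D$. Choose a bounded right inverse $R:\mathcal Y_0\to\mathcal D$ of $L$. By subtracting multiples of $\psi_0$, we arrange that the tail of $Ry$ is a multiple of $\sin(s_0t+\varphi_1)$. Equation (9) shows that this multiple is $(\psi_0,y)/\omega$ and that $R$ is symmetric.

Write $W=V\sigma V^\dagger$, where $V$ is compact into $\mathcal Y$ and $\sigma=\sigma^\dagger=\sigma^{-1}$. One may take $V=\rho|K_3|^{1/2}$, with $\sigma=1$ if $W\ge0$. Suppose first that $V$ maps into $\mathcal Y_0$, and define

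$$
c=V^\dagger\psi_0/\sqrt\omega,\qquad M=V^\dagger RV .\tag{11}
$$

The operator $M$ is compact and symmetric. Substitution shows that

$$
\psi_H=\psi_0+\sqrt\omega\,H\,RV(\sigma-HM)^{-1}c\tag{12}
$$

solves Eq. (8). It is meromorphic in $H$, and its tail gives

$$
\tan(\varphi_1-\tilde\varphi)=F(H)\equiv H\,\big(c,(\sigma-HM)^{-1}c\big).\tag{13}
$$

The assumption on $V$ is automatic if $\mathcal N_0=0$, and we can always reduce to this case. Shift the origin of $H$ to a real coupling where $\dim\mathcal N_H$ is smallest. Let $\Pi$ be the orthogonal projector onto the new $\mathcal N_0$, and replace $L$ by $L+\Pi$. This preserves the form (8). Pairing with $\mathcal N_0$ shows that $L+\Pi$ is injective on $\mathcal Y$. Being Fredholm, it is bounded below, so $L+\Pi-HW$ is also injective for small $H$.

For small real $H$, the map $\Pi:\mathcal N_H\to\mathcal N_0$ is then injective, and by minimality it is onto. Pairing $(L+\Pi-HW)\psi_H=0$ with $\mathcal N_H$ gives $\Pi\psi_H=0$. By analyticity this holds for all $H$, so $\psi_H$ solves the original equation. A shift of the origin changes the product in Eq. (3) only by a translation of the $\tilde H_j$ and a constant phase.

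At a real pole of $\psi_H$, the leading Laurent coefficient is a solution. Equation (13) extends to that coupling unless the coefficient has no tail. For $\sigma=1$ this cannot happen, because every pole of $\psi_H$ is simple and is also a pole of $F$. This accounts for the isolated exceptions in (A).

It remains to prove that

$$
S(H)\equiv\frac{1+iF(H)}{1-iF(H)}\tag{14}
$$

is a product of Möbius factors, since Eq. (13) reads $S=(\Lambda/\Lambda_0)^{2is_0}$ with $\Lambda_0=\tilde\Lambda_*e^{-\varphi_1/s_0}$.

*A spectral bound.* We first show that the positive eigenvalues of $M$, in decreasing order, obey

$$
\mu_n^+\le Ce^{-\alpha n}\qquad\text{for some }\alpha>0 .\tag{15}
$$

Suppose that $n$ eigenvalues exceed $1/r$, with $r$ large. In the span of their eigenvectors impose $(c,x)=0$, and put $\psi=RVx$. These vectors have no tail and satisfy

$$
\|\rho^{-1}\psi\|\le C\|x\|,\qquad(\psi,L\psi)=(x,Mx)\ge\|x\|^2/r .
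$$

They therefore form a space of dimension at least $n-1$, on which $\|\rho^{-1}\psi\|^2\le Cr\|\psi\|^2$. The part of $\psi$ with $t>t_1$ has norm at most $C\sqrt r\,e^{-\epsilon t_1}\|\psi\|$.

For a suitable $t_1=O(\ln r)$, replacing $G_+$ by its restriction $G_1$ to $(0,t_1)$ thus changes $(\psi,L\psi)$ by at most $\delta\|\psi\|^2/3$. Positivity of $(\psi,L\psi)$ gives

$$
\big(\psi,[G_1+\rho K_2\rho]\psi\big)>\tfrac23\delta\|\psi\|^2 .
$$

By the min–max principle, $n-1$ is at most the number of eigenvalues above $\delta/3$ of $G_1$ plus that of $\rho K_2\rho$. The Hilbert–Schmidt norm bounds the first number by $9t_1\delta^{-2}\int G^2$, and the second is a constant. Hence $n=O(\ln r)$, which is Eq. (15).

*Factorization.* Split $M=M_+-M_-$ into its positive and negative parts. For $\mathrm{Im}\,H>0$, taking imaginary parts shows that $\Gamma=(\sigma+HM_-)^{-1}$ exists and that $\mathrm{Im}\,(x,\Gamma x)\le0$ for real $x$. The rank-one determinant formula gives $S=\Delta_+/\Delta_-$, with

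$$
\Delta_\pm=\det\big[1-H\Gamma\,(M_+\mp icc^\dagger)\big].
$$

Write $M_+\mp icc^\dagger=\sum_j\theta_je_je_j^\dagger$ with real unit vectors $e_j$. By Eq. (15), $\sum_j|\theta_j|^{1/8}<\infty$. Hadamard's inequality and $\ln(1+x)\le4x^{1/4}$ yield

$$
\ln|\Delta_\pm|\le4\sum_{j,l}|\theta_j\theta_l|^{1/8}\,\big|H(e_j,\Gamma e_l)\big|^{1/4}.\tag{16}
$$

By polarization, $H(e_j,\Gamma e_l)$ is a difference of two functions $\phi=H(x,\Gamma x)$ with $\|x\|\le1$. Each such function either vanishes identically or has no zeros and satisfies $|\arg\phi|<\pi$. Hence $|\phi|^{1/4}\le\sqrt2\,\mathrm{Re}\,\phi^{1/4}$. The right side of Eq. (16) is thus bounded by a sum of nonnegative harmonic functions. This sum converges at $H=i$, and therefore everywhere by Harnack's theorem.

So $\ln^+|\Delta_\pm|$ have harmonic majorants, and $S$ is of bounded type in the upper half-plane. Nevanlinna's factorization [19] states that a function of bounded type which is analytic and of unit modulus on the real axis is a quotient of Blaschke products, times a constant phase and $e^{2i\tau H}$ with $\tau$ real. Since $S(0)=1$,

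$$
S(H)=e^{2i\tau H}\prod_j\frac{1-H/\tilde H_j}{1-H/\tilde H_j^*},\tag{17}
$$

where the zeros $\tilde H_j$ of $S$ in both half-planes form an admissible list.

*Absence of the exponential factor.* Suppose $\tau>0$. We will find many points where $S$ is very small and show that they force $M$ to violate Eq. (15).

Let $p$ run over the poles of $S$ in the upper half-plane. Because $\sum\mathrm{Im}\,p/|p|^2$ converges and $\sum_l1/(l\ln l)$ diverges, there is a sequence of radii $r=2^l\to\infty$ along which

$$
\sum_{r/2<|p|<4r}\mathrm{Im}\,p=o\Big(\frac{r^2}{\ln r\,\ln\ln r}\Big).\tag{18}
$$

Put $n=\lceil(5/\alpha)\ln r\rceil$ and $y=r/(40n\ln n)$. For $z=x+iy$ with $r\le x\le2r$, Eq. (17) gives

$$
\ln|S(z)|\le-2\tau y+\sum_p\ln\Big|\frac{z-p^*}{z-p}\Big| .
$$

Each term of the sum is nonnegative, is at most $2y\,\mathrm{Im}\,p/|z-p|^2$, and has an integral over $x$ of at most $2\pi\,\mathrm{Im}\,p$. Poles outside the annulus in Eq. (18) contribute at most $32y\sum\mathrm{Im}\,p/\max(r,|p|)^2=o(y)$. The contribution of the others has integral $o(ry)$. Hence $|S(z)|\le e^{-\tau y}$ except on a set of $x$ of measure $o(r)$.

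We can therefore choose $n$ points $z_j=x_j+iy$, with $x_{j+1}-x_j\ge r/4n$, at which $\sigma-z_jM$ is invertible and $F(z_j)=i+O(e^{-\tau y})$. Define $\xi_j=z_j(\sigma-z_jM)^{-1}c$. The resolvent identity gives

$$
\langle\xi_l,M\xi_j\rangle=\frac{z_l^*F(z_j)-z_jF(z_l)^*}{z_j-z_l^*}=\frac{i(x_j+x_l)}{x_j-x_l+2iy}+o(1/n).\tag{19}
$$

In the leading term, the diagonal entries are at least $40n\ln n$. The moduli of the off-diagonal entries in any row add up to at most $32n(1+\ln n)$. For large $r$, every $\xi=\sum_ja_j\xi_j$ thus satisfies

$$
\langle\xi,M\xi\rangle\ge n\sum_j|a_j|^2\ge\Big|\sum_ja_j\Big|^2 .\tag{20}
$$

In particular, the $\xi_j$ are independent. Define an operator $\mathcal A$ on their span by $\mathcal A\xi_j=\xi_j/z_j$, so that

$$
\mathcal A\xi=\sigma M\xi+\sigma c\sum_ja_j .
$$

By Eq. (20), $\langle\xi,M_-\xi\rangle\le\langle\xi,M_+\xi\rangle$, and hence $\|M\xi\|^2\le2\|M\|\langle\xi,M_+\xi\rangle$. It follows that $\|\mathcal A\xi\|^2\le C\langle\xi,M_+\xi\rangle$. Taking determinants and using Eq. (15),

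$$
(3r)^{-2n}\le|\det\mathcal A|^2\le C^n\mu_1^+\cdots\mu_n^+\le C^ne^{-\alpha n^2/2}.
$$

This requires $\alpha n\le4\ln r+O(1)$, which contradicts the choice of $n$.

If $\tau<0$, we apply the same argument to $1/S$ on $-2r\le x\le-r$. There $F\simeq-i$, and the diagonal of Eq. (19) is again positive. Thus $\tau=0$, and (A) is proved.

## III. Faddeev Formalism

We now show that the Hamiltonian problem also has the form (8), with neither potential required to be separable. We isolate the resonant part of each Faddeev component [20]. The method follows Weinberg's eigenfunction expansion [13] and the threshold analysis of Yafaev and Sobolev [21].

Let $\mathbf k_i$ be the momentum of particle $i$ in the center-of-mass frame, and $\mathbf p_i$ the relative momentum of the other two. The kinetic energy is $T=p_i^2+\frac34k_i^2$, and the zero-energy equation is

$$
\Big(T+\sum_{i=1}^3V_{2,i}+HV_3\Big)\Psi=0 .\tag{21}
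$$

The potentials are real and rotation invariant, and $V_3$ is permutation invariant. Let $\mathfrak H\subset L^2(\mathbb R^6)$ be the space of real bosonic functions with zero total angular momentum.

We take an attractive pair potential $V_2=-u^\dagger u$, where $u\phi=\int d^3p\,g(\mathbf p)\phi(\mathbf p)$ and the even form factor $g$ takes values in a real Hilbert space. We assume that $g$ is bounded, that $\|g(\mathbf p)-g(0)\|\le Cp$, and that $u(1+p^2)^{-1/2}$ is compact. A scalar $g$ gives a separable potential. A local potential such as a Gaussian corresponds to $g(\mathbf p)=(2\pi)^{-3/2}|V_2(r)|^{1/2}\cos(\mathbf p\cdot\mathbf r)$, regarded as a function of $\mathbf r$.

Put $\Theta_k=u(p^2+\kappa^2)^{-1}u^\dagger$, again with $\kappa=\sqrt3k/2$. Tuning to unitarity means that the largest eigenvalue of the compact operator $\Theta_0$ is simple and equals 1, and that its unit eigenvector $\eta_0$ has $\gamma_0\equiv(g(0),\eta_0)\ne0$.

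For the three-body potential we assume that, for some $0<\epsilon<1/4$,

$$
|V_3|^{1/2}\,\Omega\ \text{ is compact},\qquad\Omega=(1+k_1^{-1-\epsilon})(1+T)^{-1/2}.\tag{22}
$$

This holds for finite-rank potentials with bounded, square-integrable form factors. It also holds for any local potential with $|V_3|\le C(1+\varrho)^{-2\theta}$, where $\varrho$ is the hyperradius and $1+\epsilon<\theta<3/2$. Indeed, by Hardy's inequality in the spectator coordinate, the region $k_1<k'$ contributes a norm $O(k'^{\,\theta-1-\epsilon})$. The remainder is a product of bounded functions of position and of momentum that vanish at infinity, and is compact.

With $A_i=u_iT^{-1/2}$ and $B_i=A_i^\dagger A_i$, Eq. (21) becomes

$$
\Big(\sum_iB_i-1-H\,T^{-1/2}V_3T^{-1/2}\Big)T^{1/2}\Psi=0 .\tag{23}
$$

*The resonant channel.* We have

$$
\Theta_0-\Theta_k=\int d^3p\,\frac{\kappa^2\,g(\mathbf p)g(\mathbf p)^\dagger}{p^2(p^2+\kappa^2)}=2\pi^2\kappa\,g(0)g(0)^\dagger+O(k^{3/2}).
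$$

For $k$ below a small $k_0$, the largest eigenvalue $\nu$ of $\Theta_k$ and its eigenvector therefore satisfy

$$
1-\nu(k)=\sqrt3\pi^2\gamma_0^2\,k\,[1+O(k^{1/2})],\qquad\eta_k=\eta_0+O(k).\tag{24}
$$

The function $\gamma_k(p)=\nu^{-1/2}(g(\mathbf p),\eta_k)$ is bounded and equals $\gamma_0+O(k+p)$. It is radial because the eigenvalue is simple. On functions supported in $k<k_0$, define the isometries

$$
E_if=T^{-1/2}\gamma_{k_i}(p_i)\,f(\mathbf k_i),\qquad B_iE_i=E_i\nu .
$$

For $i\ne j$, the overlap $X=E_i^\dagger E_j$ has the kernel

$$
X(\mathbf k,\mathbf q)=\frac{\gamma_k(|\mathbf q+\mathbf k/2|)\,\gamma_q(|\mathbf k+\mathbf q/2|)}{k^2+q^2+\mathbf k\cdot\mathbf q}.\tag{25}
$$

Its Hilbert–Schmidt norm is $O(k_0)$, so we may assume $\|2X\|<1$.

We identify radial functions $f(k)$ with $\sqrt{4\pi}\,k^{3/2}f\in L^2(0,\infty)$, where now $k=k_0e^{-t}$. On these functions $J=3^{-1/2}\sum_iE_i$ obeys $J^\dagger J=1+2X$, so it has closed range in $\mathfrak H$. Let $\mathcal K'$ be the orthogonal complement of this range. Vectors in $\mathcal K'$ are annihilated by each $E_i^\dagger$. For $\psi=(f,\psi_\perp)\in\mathcal K$ we substitute

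$$
T^{1/2}\Psi=Z\psi\equiv J(1-\nu)^{-1/2}f+\psi_\perp .\tag{26}
$$

A tail $f\sim\cos(s_0t+\tilde\varphi)$ is then the usual $k^{-2}$ log-periodic spectator function. The constant $k_0$ only rescales $\Lambda_0$.

As an equation for quadratic forms, Eq. (23) becomes $(L-HW)\psi=0$, with

$$
L=\lambda Z^\dagger\Big(\sum_iB_i-1\Big)Z,\qquad W=\lambda Z^\dagger T^{-1/2}V_3T^{-1/2}Z .\tag{27}
$$

*The blocks of $L$.* For $i\ne j$, the operator $A_iE_j(1-\nu)^{-1/2}\rho^{-1}$ is Hilbert–Schmidt, since its squared norm is at most

$$
C\int d^3k\int_{q<k_0}d^3q\,\frac{q^{-1-2\epsilon}}{(k^2+q^2)^2}<\infty .\tag{28}
$$

The off-diagonal block of $L$ contains only the terms $A_i^\dagger A_iE_j(1-\nu)^{-1/2}$ with $i\ne j$. It is therefore part of $\rho K_2\rho$.

For the resonant block we use

$$
J^\dagger\Big(\sum_iB_i-1\Big)J=-(1-\nu)+2(\nu X+X\nu-X)+\frac13\sum_i\sum_{j,l\ne i}(A_iE_l)^\dagger A_iE_j .
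$$

Multiply by $\lambda$, and by $(1-\nu)^{-1/2}$ on both sides. The first term gives $-\lambda$. The last is part of $\rho K_2\rho$ by Eq. (28). The angular average of $(k^2+q^2+\mathbf k\cdot\mathbf q)^{-1}$ is $G(t-s)/kq$, so by Eqs. (24) and (25) the middle term gives

$$
\frac{8\lambda}{\sqrt3\pi}\,G(t-s)\big[1+O(\max(k,q)^{1/2})\big]=G(t-s)+O(e^{-(t+s)/4}).
$$

This is $G_+$ plus another contribution to $\rho K_2\rho$.

On $\mathcal K'$ we may replace $B_i$ by $B_i'=B_i-E_i\nu E_i^\dagger$. Its norm is below 1, because $\Theta_k$ decreases with $k$ and its top eigenvalue has been removed for $k<k_0$. Moreover, $A_iA_j^\dagger=u_iT^{-1}u_j^\dagger$ is compact for $i\ne j$. The region $T<T_1$ gives a Hilbert–Schmidt operator, and the rest has norm at most $2\|u(p^2+T_1)^{-1/2}\|^2$, which tends to zero as $T_1\to\infty$.

Since $B_i'$ is a projector sandwiched between $A_i^\dagger$ and $A_i$, the products $B_i'B_j'$ with $i\ne j$ are compact. Thus $(\sum_iB_i')^n$ equals $\sum_iB_i'^{\,n}$ up to a compact operator, and the essential norm of $\sum_iB_i'$ is below 1. The last block of $L$ is therefore $-Q$ plus a compact operator, as required.

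*The three-body term.* The operator $\Omega^{-1}T^{-1/2}$ is bounded. So is $\Omega^{-1}T^{-1/2}E_1(1-\nu)^{-1/2}\rho^{-1}$, because at fixed $k<k_0$ its squared norm is at most

$$
Ck\int d^3p\,\frac{1+T}{T^2}\,\gamma_k^2(p)\le Ck\,(1+C/k).
$$

Equation (22) and permutation symmetry now show that $|V_3|^{1/2}T^{-1/2}Z\rho^{-1}$ is compact. This completes the verification of Eq. (8), so (A) holds for the Hamiltonian (21).

Two further properties of $Z$ will be needed. First, $Z$ is injective on $\mathcal Y'$. If $Z\psi=0$, projection with $E_1^\dagger$ gives $f_1+2Xf_1=0$ for $f_1=(1-\nu)^{-1/2}f$. The bound (28) makes $Xf_1$ square integrable, and $\|2X\|<1$ then forces $f_1=0$ and $\psi_\perp=0$.

Second, $Z^{-1}$ is bounded on $\mathfrak H$. Every $W$ of the form (8) therefore comes, through Eq. (27), from a three-body potential with $T^{-1/2}V_3T^{-1/2}$ compact. In the classification below, short range always refers to Eq. (8), for which Eq. (22) is a sufficient condition.

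## IV. Classification of Limit Cycles

For $W\ge0$ we have $\sigma=1$, and Eq. (13) becomes

$$
F(H)=\sum_n\frac{c_n^2H}{1-\mu_nH},\qquad\sum_nc_n^2<\infty .\tag{29}
$$

Then $\mathrm{Im}\,F\ge0$ and $|S|\le1$ in the upper half-plane, so all $\tilde H_j$ lie there. The phase $\Phi$ is nondecreasing and passes an odd multiple of $\pi/2$ only at the poles $1/\mu_n$. Equation (15) therefore gives Eq. (4). Neither conclusion depends on the origin of $H$. This proves necessity in (B).

Conversely, take an admissible list in the upper half-plane that obeys Eq. (4). Let $S$ be its product, and put $F=i(1-S)/(1+S)$. This function is meromorphic and real on the real axis, vanishes at $H=0$, and has $\mathrm{Im}\,F\ge0$ in the upper half-plane. By the Herglotz representation, $F(1/z)$ is the Cauchy transform of a finite positive measure with compact support. The support is discrete away from $z=0$.

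Hence $F$ has the form (29), with distinct $\mu_n$ that can accumulate only at zero. By Eq. (4), the operator $M=\mathrm{diag}(\mu_n)$ satisfies Eq. (15). It is thus enough to show that *every triple $(\sigma,M,c)$, with $M$ compact, symmetric and obeying Eq. (15), arises from a short-range regulator.*

*Construction of the regulator.* We use the original $L$, with $\psi_0$, $\mathcal Y_0$ and $R$ as in Sec. II. Choose $v_0\in\mathcal Y_0$ with $(\psi_0,v_0)=\sqrt\omega$, and diagonalize

$$
M-(v_0,Rv_0)\,cc^\dagger=\sum_n(d_n^+)^2e_n^+e_n^{+\dagger}-\sum_n(d_n^-)^2e_n^-e_n^{-\dagger}.\tag{30}
$$

A rank-one perturbation preserves Eq. (15), so $d_n^+\le Ce^{-\alpha n/2}$. Compactness gives $d_n^-\to0$.

We need subspaces on which $L$ has a definite sign. On functions supported in $(0,1)$, $L$ equals $-\lambda$ plus a compact operator. So $(f,Lf)\le-\lambda\|f\|^2/2$ on an infinite-dimensional space of such functions.

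For the other sign, take the span of $\sin(\pi jt/t_1)$ on $(0,t_1)$, with $1\le j\le\eta t_1$ and $\eta$ small. On it $\|f'\|\le\pi\eta\|f\|$. Since $\hat G(s)\ge\hat G(0)-Cs^2$ and $\hat G(0)>\lambda$, the operator $G_+-\lambda$ is uniformly positive there. A fixed number of linear conditions makes $\rho K_2\rho$ as small as desired. Thus there are constants $\ell,\delta'>0$ such that, for every $n$, we have $(f,Lf)\ge\delta'\|f\|^2$ on a space of dimension $2n$ supported in $(0,\ell n)$.

Now choose $f_1^+,f_1^-,f_2^+,\dots$ successively from these spaces. Require each to be orthogonal to $v_0$ and $L$-orthogonal to its predecessors, and normalize $(f_n^\pm,Lf_n^\pm)=\pm1$. This imposes only $2n-1$ linear conditions on $f_n^+$. Require also that the $f_n^-$ be mutually orthogonal. Define

$$
V=v_0c^\dagger+L\sum_{n,\pm}d_n^\pm f_n^\pm e_n^{\pm\dagger},\qquad W=V\sigma V^\dagger .\tag{31}
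$$

We have $\|\rho^{-1}f_n^+\|\le Ce^{\epsilon\ell n}$, while the $f_n^-$ are bounded, orthogonal and supported in $(0,1)$. After decreasing $\epsilon$ below $\alpha/2\ell$, the operator $V$ is compact into $\mathcal Y$. So $W$ is short-range.

For $f,f'\in\mathcal Y$, Eq. (9) gives

$$
(\psi_0,Lf)=0,\qquad(Lf,Rv_0)=(f,v_0),\qquad(Lf,RLf')=(f,Lf').
$$

Hence $V^\dagger\psi_0=\sqrt\omega\,c$ and $V^\dagger RV=M$. Since $V$ maps into $\mathcal Y_0$, Eq. (13) applies and returns the prescribed $F$. This proves (B).

*Finite lists.* For a finite admissible list, $F=\sum_{n\ge0}m_nH^{n+1}$ is a real rational function of degree $N$. Form the matrices $\mathsf h=(m_{i+j})$ and $\mathsf h'=(m_{i+j+1})$ and the vector $\mathsf m=(m_i)$, with $0\le i,j<N$. By Kronecker's theorem on Hankel matrices, $\mathsf h$ is invertible.

Let $\mathsf a$ be the matrix of multiplication by $z$ modulo the denominator of $F(1/z)$, and let $e_0$ represent the polynomial 1. Then $\mathsf h'=\mathsf h\mathsf a$, $\mathsf m=\mathsf he_0$ and $(\mathsf m,\mathsf a^ne_0)=m_n$. Therefore

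$$
F(H)=H\,\big(\mathsf m,(\mathsf h-H\mathsf h')^{-1}\mathsf m\big).
$$

A real congruence turns $\mathsf h$ into a diagonal matrix $\sigma$ of signs. Equation (31) then gives a regulator of rank at most $N$. The rank equals $N$, because by Eq. (13) the degree of $F$ cannot exceed it.

It remains to make the form factors smooth. Smooth form factors with compact support away from zero momentum give a dense subspace of $\mathcal Y$. This is clear for the STM equation. In the Hamiltonian case it follows from the injectivity of $Z$ on $\mathcal Y'$.

Density persists under finitely many continuous linear conditions. We may therefore choose $v_0$ with a smooth, compactly supported form factor that takes any prescribed value at zero momentum. We may also replace the finitely many $Lf_n^\pm$ by nearby vectors of the dense subspace that lie in $\mathcal Y_0$ and annihilate $\psi_0$ and $Rv_0$. A Gram–Schmidt step restores their $R$-orthonormality, so $M$ and $c$ are unchanged. This proves (C).

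At zero momenta the resulting kernel equals $(c,\sigma c)=F'(0)$ times the square of the prescribed value. The usual normalization $w(0,0)=1$ can thus be imposed whenever $F'(0)>0$.

For $N=1$, this shows that every $h_0>0$ and $0<\delta_0<\pi/2$ occurs in Eq. (2). The third parameter is not free, because $\Lambda_0=\Lambda_*e^{\delta_0/s_0}$ is fixed by the problem with $H=0$.

## V. Limit-Cycle Structure

Taking the logarithmic derivative of Eq. (3) gives the $\beta$-function, $\beta=\Lambda\,dH/d\Lambda$:

$$
\frac{s_0}{\beta(H)}=\sum_{j=1}^N\frac{\mathrm{Im}\,\tilde H_j}{|H-\tilde H_j|^2}.\tag{32}
$$

The quadratic $\beta$-function of Ref. [6] is the case of one term. Until the last paragraph of this section we take $W\ge0$ and $N\ge1$.

At $H=\tilde H_j$ we have $F=i$, so the tail is proportional to $e^{is_0t}$. A change of scale only multiplies it by a constant. The $\tilde H_j$ and their conjugates are therefore complex RG fixed points, of the perfectly emitting or absorbing type discussed in Ref. [22].

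*Branches.* Each factor in Eq. (3) advances $\Phi$ by $\pi$ as $H$ runs over the real line. For finite $N$ there are thus exactly $N$ couplings $H^{(n)}$ at each cutoff, counting $H=\infty$ when it occurs. Followed continuously through infinity, the flow closes only after $\Lambda$ grows by $e^{N\pi/s_0}$. For example, the list $\tilde H_1=\tilde H_2=i$ is realized at rank two and gives $H=\tan[\frac{s_0}{2}\ln(\Lambda/\Lambda_0)]$, with twice the Efimov period. For $N=\infty$ there are infinitely many branches, but by Eq. (4) only $O(\ln r)$ of them lie in $0<H<r$.

A local potential $V_3$ that is positive everywhere always has $N=\infty$. Otherwise $c$ would have finitely many spectral components, and $\psi_H$ in Eq. (12) would be rational in $H$. By Eq. (8), its leading coefficient $\psi_\infty\ne0$ at $H\to\infty$ would satisfy $W\psi_\infty=0$. The corresponding wave function would then obey $\int V_3|\Psi_\infty|^2=0$ and vanish, contradicting the injectivity of $Z$. This covers, at unitarity, the local Gaussian regulators of Ref. [9]. Since $S$ is analytic, none of their branches obeys Eq. (2) on any interval of cutoffs.

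*Sum rule.* The Möbius form survives in a sum over branches. Represent $\tan\Phi(H)$ as in Eq. (29), with distinct $\mu_n$ and all $c_n\ne0$. Put $M=\mathrm{diag}(\mu_n)$ and $\vartheta=s_0\ln(\Lambda/\Lambda_0)$. The equation $F(H)=\tan\vartheta$ says that the $1/H^{(n)}$ are the eigenvalues of $M+\cot\vartheta\;cc^\dagger$. If $K_3$ is trace class, as it is at finite rank, then

$$
\sum_n\frac1{H^{(n)}(\Lambda)}=\mathrm{tr}\,M+\|c\|^2\cot\vartheta .\tag{33}
$$

The reciprocal of this sum obeys Eq. (2) exactly, with $e^{2i\delta_0}/h_0=\mathrm{tr}\,M+i\|c\|^2$.

The differentiated sum rule needs no trace-class assumption. The derivative of an eigenvalue with respect to $\cot\vartheta$ is the squared overlap of its eigenvector with $c$. These squared overlaps add up to $\|c\|^2=s_0/\beta(0)$, so

$$
\sum_n\frac{\beta(H^{(n)})}{(H^{(n)})^2}=\frac{s_0^2}{\beta(0)\sin^2\vartheta}.\tag{34}
$$

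This holds for $\sin\vartheta\ne0$, unless an eigenvector with eigenvalue zero overlaps $c$. That happens at most once per period, because two such vectors $e,e'$ satisfy $(\cot\vartheta-\cot\vartheta')(c,e)(c,e')=0$.

*A test on one branch.* Shift the origin to any real $H$ and use Eq. (29) there. The Schwarzian derivative $F'''/F'-\frac32(F''/F')^2$ at that point is six times the variance of the $\mu_n$ with weights proportional to $c_n^2$. Inserting $F=\tan\Phi$ and $\Phi'=s_0/\beta$ gives

$$
2\beta\beta''-\beta'^2\le4s_0^2 .\tag{35}
$$

Equality holds everywhere if $N=1$ and nowhere if $N>1$. The local shape of a single branch therefore decides whether other branches exist.

*Sign-changing regulators.* These can fail to renormalize the theory. By (C), there is a smooth rank-two regulator with $w(0,0)=1$, $\tilde H_1=i$ and $\tilde H_2=-3i$. It has

$$
\Phi=\arctan H-\arctan(H/3),\qquad|\Phi|\le\pi/6 .
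$$

Over two thirds of each period in $\ln\Lambda$, apart from at most finitely many cutoffs, no real coupling reproduces the given three-body scale.

## VI. Conclusion

At unitarity, the three-body renormalization relation of SREFT is a product of Möbius transformations for every short-range regulator. The separable result of Ref. [6] is the case of one factor. The derivation also proves the existence and uniqueness of the zero-energy phase, and it applies when both the two- and three-body potentials are local.

For nonnegative regulators the description is complete. The fixed points can be any admissible list in the upper half-plane whose phase grows at most logarithmically with the repulsive coupling. Every finite admissible list occurs if sign-changing regulators are allowed. The number of branches is therefore a property of the regulator, while the form of Eq. (3) and the exponent $s_0$ are universal.

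Our results concern the zero-energy renormalization condition. We have not estimated the corrections from finite binding momentum or finite scattering length, nor located the fixed points of a specific local regulator. Equations (34) and (35) provide checks for such calculations.
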